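\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dj}{\dot\Delta_j}
\newcommand{\Dk}{\dot\Delta_k}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof for the 2D fractional INS equations]{A short proof of global well-posedness for the 2D fractional inhomogeneous Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Miao and Xue on the 2D inhomogeneous Navier-Stokes equations with dissipation $(-\Delta)^\alpha$, $\frac12<\alpha<1$, large velocity and rough density. Existence follows from one estimate for the enstrophy of the low frequencies. Uniqueness follows by duality with the backward fractional heat equation, and the fractional Laplacian is never written in Lagrangian coordinates. The proof also weakens the hypotheses. The density need only be close to $1$ in $L^\infty$, the admissible distance is polynomially rather than exponentially small in the size of the velocity, and uniqueness requires no condition in multiplier spaces.
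\end{abstract}
\maketitle

\section{Introduction}

This paper is about the Cauchy problem in $\RR^2$ for the fractional inhomogeneous Navier-Stokes (INS) system
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\partial_t\rho+\Div(\rho u)=0,\\
\rho(\partial_tu+u\cdot\nabla u)+\Lambda^{2\alpha}u+\nabla\pi=0,\\
\Div u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $\pi$, and $\Lambda^{\sigma}$ is the Fourier multiplier with symbol $|\xi|^\sigma$. The viscosity has been normalized to $1$. We allow $\rho_0$ to be discontinuous, as it is for a mixture of two fluids.

For $\alpha=1$, finite energy weak solutions are constructed in \cite{Simon,Lions}. Danchin and Mucha \cite{DM12,DM13} proved uniqueness for discontinuous densities by passing to Lagrangian coordinates. Large planar velocities were treated by Huang, Paicu and Zhang \cite{HPZ} for densities close to a constant, and by Paicu, Zhang and Zhang \cite{PZZ} for densities bounded above and below. More recent uniqueness proofs \cite{DW,CSV,HSWZ} stay in Eulerian coordinates and measure the difference of the densities in a Sobolev space of order $-1$. This places a full derivative on the difference of the velocities, which the dissipation controls when $\alpha=1$.

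For $\alpha<1$ the energy controls less than one derivative and is supercritical. The range $\frac12<\alpha<1$ was treated by Li, Miao and Xue \cite{LMX}, whose proof is the only one we know of. They obtain existence by comparing $u$ with the solution of the constant density equations. They obtain uniqueness from a maximal regularity estimate for the fractional Stokes system transported by the flow, under an additional smallness condition on $\rho_0-1$ in multiplier spaces. Our purpose is to prove their theorem without the comparison solution and without the transported operator.

Throughout, we fix $\frac12<\alpha<1$ and $\frac{2}{2\alpha-1}<p<\infty$, and set
\begin{equation}\label{exps}
\beta=\alpha-\frac2p,\quad \gamma=2\alpha-1-\frac2p,\quad \theta=1-\frac1{2\alpha},\quad m=1+\frac1\theta=\frac{4\alpha-1}{2\alpha-1},\quad \kappa=m\Big(1+\frac{2-2\alpha}{\gamma}\Big).
\end{equation}
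Thus $0<\gamma<\beta<1$, $\beta-\gamma=1-\alpha$, $0<\theta<\frac12$ and $m>3$. By a \emph{strong solution} on $[0,T]$ we mean a triple $(\rho,u,\nabla\pi)$ with
\[
\rho\in L^\infty((0,T)\times\RR^2),\quad u\in L^\infty_T(L^2\cap\dot B^\alpha_{p,2})\cap L^2_T(\dot H^\alpha),\quad \partial_tu,\ \Lambda^{2\alpha}u,\ \nabla\pi\in L^2_T(L^p),
\]
which satisfies \eqref{INS}, the density equation and its initial condition being understood in the sense of distributions. The multiplier norms below are defined in \eqref{mult}.

\begin{theorem}\label{main}
Let $u_0\in H^1\cap\dot B^\alpha_{p,2}(\RR^2)$ be divergence free, let $\rho_0\in L^\infty(\RR^2)$, and put $N=1+\|u_0\|_{H^1\cap\dot B^\alpha_{p,2}}$.

{\rm(i)} There are $c\in(0,\frac12]$ and $C>0$, depending only on $\alpha,p$, such that if
\begin{equation}\label{small}
\|\rho_0-1\|_{L^\infty}\le cN^{-\kappa},
\end{equation}
then \eqref{INS} has exactly one global strong solution. It satisfies $\|\rho(t)-1\|_{L^r}=\|\rho_0-1\|_{L^r}$ for all $t\ge0$ and $1\le r\le\infty$, and
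\begin{equation}\label{est1}
\|u\|_{L^\infty(\RR_+;L^2\cap\dot B^\alpha_{p,2})}+\|(\partial_tu,\Lambda^{2\alpha}u,\nabla\pi)\|_{L^2(\RR_+;L^2\cap L^p)}+\|u\|_{L^2(\RR_+;\dot H^\alpha)}\le CN^m.
\end{equation}

{\rm(ii)} Let $s\in(0,1)$. There are $c_*,C>0$, depending only on $\alpha,p,s$, such that if moreover $u_0\in\dot B^{\alpha+s}_{p,2}$ and
\begin{equation}\label{small2}
\|\rho_0-1\|_{\MM(\dot B^s_{p,2})}+\|\rho_0-1\|_{\MM(\dot B^{-\gamma}_{p,1})}\le c_*\exp(-N^{2m}/c_*),
\end{equation}
then
\begin{equation}\label{est2}
\|u\|_{L^\infty(\RR_+;\dot B^{\alpha+s}_{p,2})}+\|u\|_{L^2(\RR_+;\dot B^{2\alpha}_{p,1}\cap\dot B^{2\alpha+s}_{p,2})}+\|\nabla u\|_{L^1(\RR_+;L^\infty)}\le C\big(\|u_0\|_{\dot B^{\alpha+s}_{p,2}}+N^{m^2}\big).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{LMX}. The hypothesis for existence there is
\[
\|\rho_0-1\|_{L^2\cap L^\infty}\le c_0\exp\big(-c_0^{-1}\|u_0\|^2_{H^1\cap\dot B^\alpha_{p,2}}\big),
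\]
which implies \eqref{small} when $c_0$ is small, and the power $m$ in \eqref{est1} is the same as theirs. Since $-\gamma=\frac2p+1-2\alpha$ and $2m=\frac{8\alpha-2}{2\alpha-1}$, condition \eqref{small2} is their multiplier condition up to the value of $c_*$. The power $m^2$ in \eqref{est2} is smaller than their $\frac{8(4\alpha-1)}{(2\alpha-1)^2}$. Finally, uniqueness is proved in \cite{LMX} only under the hypotheses of (ii). Here it holds for every density bounded above and below by positive constants (Proposition \ref{uniq}).
\end{remark}

\begin{remark}
Part (i) applies to a density patch $\rho_0=1+\sigma1_{\Omega_0}$ with $|\sigma|\le cN^{-\kappa}$. By \eqref{est1} and Bernstein's inequality, $\nabla u\in L^2_T(C^\gamma)$ for every $T$. Hence the flow is a $C^{1,\gamma}$ diffeomorphism, and $C^{1,\gamma}$ regularity of $\partial\Omega_0$ persists for all time.
\end{remark}

We now describe the proof and its sources. With constant density, the enstrophy $\|\operatorname{curl}u\|_{L^2}^2$ does not increase. With rough density, the vorticity equation contains a force $\operatorname{curl}((\rho-1)\dot u)$, $\dot u=\partial_tu+u\cdot\nabla u$, which is too singular for the enstrophy estimate. We therefore estimate only the enstrophy carried by frequencies below $\lambda$. This produces two errors: a commutator of order $\lambda^{-\gamma}$ and a force of order $\lambda^{1-\alpha}\|\rho_0-1\|_{L^\infty}$. Both are harmless if $\lambda$ is a large power of $N$, and one continuity argument gives \eqref{est1}. The commutator is the one of DiPerna and Lions \cite{DL} (see also \cite{CET}), and the use of an almost conserved truncated quantity is in the spirit of the $I$-method \cite{CKSTT}. The interpolation that yields the power $m$ is taken from \cite{LMX}. Our proof of (ii) follows the scheme of \cite{DM12,HPZ,LMX}, applied directly to $u$.

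For uniqueness we test the equations of two solutions against the same divergence-free field, which solves a backward fractional heat equation. Both pressures disappear, and the dissipation is handled by the symmetry of $\Lambda^{2\alpha}$. Only the inertial terms are written along trajectories, and the errors involve only the $L^2$ distance between the two flows. The idea of combining duality with a comparison of trajectories is due to Hoff \cite{Hoff}, who used it for compressible fluids. The $L^2$ distance between flows appears in Loeper \cite{Loeper}, and we use maximal functions as in Crippa and De Lellis \cite{CDL}. These last two devices are also combined in \cite{PV}.

Section \ref{sec:pre} lists the tools, and Section \ref{sec:heat} treats the linear equation. Section \ref{sec:apriori} contains the a priori estimates. Existence is proved in Section \ref{sec:ex}, and uniqueness in Section \ref{sec:un}. No result of \cite{LMX} is used.

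\section{Preliminaries}\label{sec:pre}

We write $A=\Lambda^{2\alpha}$, $Z=L^2\cap L^p$, $L^q_T(B)=L^q(0,T;B)$, and $[f]_\beta$ for the H\"older seminorm of order $\beta$. The Leray projector is $\mathbb P$. Unless stated otherwise, constants depend only on $\alpha,p$, and on $s$ when $s$ occurs.

\subsection{Function spaces and basic inequalities}
Let $\Dj$ be the homogeneous Littlewood-Paley blocks, and $\|f\|_{\dot B^\sigma_{r,q}}=\|(2^{j\sigma}\|\Dj f\|_{L^r})_{j\in\ZZ}\|_{\ell^q}$. Besov norms will only be applied to functions in $L^2$ or $L^p$. For $b\in L^\infty$ we set
\begin{equation}\label{mult}
\|b\|_{\MM(\dot B^\sigma_{p,q})}=\sup\big\{\|bf\|_{\dot B^\sigma_{p,q}}:\ f\in L^p,\ \|f\|_{\dot B^\sigma_{p,q}}\le1\big\}.
\end{equation}
The restriction $f\in L^p$ can only lower the usual multiplier norm. Besides Bernstein's inequalities and the equivalence $[f]_\beta\simeq\|f\|_{\dot B^\beta_{\infty,\infty}}$, we use two textbook estimates \cite[Chapter 2]{BCD}:
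\begin{align}
\|f\|_{\dot B^{\vartheta\sigma_0+(1-\vartheta)\sigma_1}_{p,1}}&\le C\|f\|_{\dot B^{\sigma_0}_{p,\infty}}^\vartheta\|f\|_{\dot B^{\sigma_1}_{p,\infty}}^{1-\vartheta}&&(\sigma_0<\sigma_1,\ 0<\vartheta<1),\label{interp}\\
\|fg\|_{\dot B^\sigma_{p,2}}&\le C\big(\|f\|_{L^\infty}\|g\|_{\dot B^\sigma_{p,2}}+\|g\|_{L^\infty}\|f\|_{\dot B^\sigma_{p,2}}\big)&&(\sigma>0).\label{prod}
\end{align}

Fix a radial $\chi\in C_c^\infty(\RR^2)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $\lambda\ge1$ put $f_\lambda=\chi(D/\lambda)f=\eta_\lambda*f$, where $\eta_\lambda=\lambda^2\eta(\lambda\,\cdot)$ and $\eta=\mathcal F^{-1}\chi$.

\begin{lemma}\label{embed}
For $f,g\in L^2$ and $r\in\{2,p\}$,
\begin{gather}
\|f\|_{L^\infty}+[f]_\beta\le C\|f\|_{L^2\cap\dot B^\alpha_{p,2}},\qquad \|f\|_{\dot B^{-\gamma}_{p,1}}\le C\|f\|_Z,\label{e1}\\
\|f\|_{L^\infty}+\|\nabla f\|_{L^p\cap L^\infty}\le C\big(\|\Lambda^\alpha f\|_{L^2}+\|Af\|_{L^p}\big),\label{e2}\\
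\|\nabla f\|_{L^{2\alpha r}}\le C\|\nabla f\|_{L^2}^\theta\|Af\|_{L^r}^{1-\theta},\label{e3}\\
\|f-f_\lambda\|_{L^\infty}\le C\lambda^{-\beta}[f]_\beta,\qquad\|\nabla(f-f_\lambda)\|_{L^r}\le C\lambda^{1-2\alpha}\|Af\|_{L^r},\label{e4}\\
\|(fg)_\lambda-fg_\lambda\|_{L^2}\le C\lambda^{-\beta}[f]_\beta\|g\|_{L^2}.\label{e5}
\end{gather}
\end{lemma}

\begin{proof}
Put $d=2\alpha-\frac2r>0$. Bernstein's inequalities give
\begin{align*}
\|\Dj f\|_{L^\infty}&\le C\min\big\{2^j\|f\|_{L^2},\ 2^{-j\beta}\|f\|_{\dot B^\alpha_{p,2}}\big\},\\
\|\Dj f\|_{L^p}&\le C\min\big\{2^{j(1-2/p)}\|f\|_{L^2},\ \|f\|_{L^p}\big\},\\
\|\Dj f\|_{L^\infty}\le C2^{2j/p}\|\Dj f\|_{L^p}&\le C\min\big\{2^{j(1-\alpha)}\|\Lambda^\alpha f\|_{L^2},\ 2^{-j(1+\gamma)}\|Af\|_{L^p}\big\},\\
\|\Dj\nabla f\|_{L^{2\alpha r}}&\le C\min\big\{2^{j(1-\theta)d}\|\nabla f\|_{L^2},\ 2^{-j\theta d}\|Af\|_{L^r}\big\}.
\end{align*}
Sum over $j$, using the first entry of each minimum for $j<0$ and the second for $j\ge0$. Since $0<\gamma<1-\frac2p$, the first three lines give \eqref{e1} and \eqref{e2}. Splitting the sum of the fourth line where its two entries are comparable gives \eqref{e3}. Only blocks with $2^j\gtrsim\lambda$ contribute to $f-f_\lambda$, whence \eqref{e4}. Finally,
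\[
\big((fg)_\lambda-fg_\lambda\big)(x)=\int\eta_\lambda(y)\big(f(x-y)-f(x)\big)g(x-y)\dd y,
\]
and $\int|\eta_\lambda(y)||y|^\beta\dd y=C\lambda^{-\beta}$, which proves \eqref{e5}.
\end{proof}

\subsection{Auxiliary results}
We need the Marcinkiewicz multiplier theorem for mixed norms.

\begin{lemma}[Lizorkin \cite{Liz}]\label{liz}
Let $b$ be smooth on $\{\zeta\in\RR^3:\zeta_1\zeta_2\zeta_3\ne0\}$, with $\zeta^k\partial^kb$ bounded for each multi-index $k\in\{0,1\}^3$. Then $b(D)$ is bounded on $L^q(\RR;L^r(\RR^2))$ for $1<q,r<\infty$.
\end{lemma}

If $\mathsf M$ is the Hardy-Littlewood maximal operator, which is bounded on $L^q$ for $q>1$, then for $f\in C^1(\RR^2)$ one has (see e.g.\ \cite[Appendix A]{CDL})
\begin{equation}\label{maximal}
|f(x)-f(y)|\le C|x-y|\big(\mathsf M|\nabla f|(x)+\mathsf M|\nabla f|(y)\big).
\end{equation}

Let $u\in L^1_T(W^{1,\infty})$ be divergence free, and put $U(t)=\int_0^t\|\nabla u\|_{L^\infty}\dd\tau$. By the Cauchy-Lipschitz theory, its flow $X(t)$ preserves Lebesgue measure, and $X(t)^{\pm1}$ have Lipschitz constants at most $e^{U(t)}$. The only bounded distributional solution of $\partial_tb+\Div(bu)=0$ with datum $b_0$ is $b(t)=b_0\circ X(t)^{-1}$. The next estimate is known \cite{HPZ}; the argument goes back to Vishik \cite{Vishik}.

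\begin{lemma}\label{transport}
In this setting, $\|b(t)\|_{\MM(\dot B^\sigma_{p,q})}\le Ce^{2U(t)}\|b_0\|_{\MM(\dot B^\sigma_{p,q})}$ for $|\sigma|<1$ and $1\le q\le\infty$, with $C=C(\sigma)$.
\end{lemma}

\begin{proof}
Let $\Phi=X(t)^{\pm1}$ and $f\in L^p$. We claim that
\[
\|\Dj((\Dk f)\circ\Phi)\|_{L^p}\le Ce^{U(t)}2^{-|j-k|}\|\Dk f\|_{L^p}.
\]
For $j\ge k$ this follows from Bernstein's inequality and the chain rule. For $j<k$ it follows by duality from the same argument in $L^{p'}$, because the adjoint of composition with $\Phi$ is composition with $\Phi^{-1}$. Summation gives $\|f\circ\Phi\|_{\dot B^\sigma_{p,q}}\le Ce^{U(t)}\|f\|_{\dot B^\sigma_{p,q}}$. Apply this twice to $b(t)f=\big(b_0\,(f\circ X(t))\big)\circ X(t)^{-1}$.
\end{proof}

\section{Maximal regularity for the fractional heat equation}\label{sec:heat}

The following linear estimates are standard (compare \cite{WY} and \cite[Section 3]{LMX}). We prove them in the form needed below.

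\begin{proposition}\label{heat}
Let $u\in C^1([0,T];L^2)$ have spatial Fourier transform supported in a fixed bounded set, and put $f=\partial_tu+Au$. For $r\in\{2,p\}$,
\begin{equation}\label{h1}
\|u\|_{L^\infty_T(\dot B^\alpha_{r,2})}+\|(\partial_tu,Au)\|_{L^2_T(L^r)}\le C\big(\|u(0)\|_{\dot B^\alpha_{r,2}}+\|f\|_{L^2_T(L^r)}\big).
\end{equation}
For $(q,\sigma,\sigma')=(1,-\gamma,-\gamma)$ and for $(q,\sigma,\sigma')=(2,s,\alpha+s)$,
\begin{equation}\label{h2}
\|u\|_{L^\infty_T(\dot B^{\sigma'}_{p,q})}+\|(\partial_tu,Au)\|_{L^q_T(\dot B^\sigma_{p,q})}\le C\big(\|u(0)\|_{\dot B^{\sigma'}_{p,q}}+\|f\|_{L^q_T(\dot B^\sigma_{p,q})}\big).
\end{equation}
The constants are independent of $T$ and of the bounded set.
\end{proposition}

\begin{proof}
Since $\partial_tu=f-Au$, we may ignore $\partial_tu$. On a fixed annulus, $e^{-t|\xi|^{2\alpha}}$ and its derivatives of order at most $4$ are $O(e^{-\nu t})$ for some $\nu>0$. After a smooth cutoff to that annulus, its inverse Fourier transform therefore has $L^1$ norm $O(e^{-\nu t})$. By scaling and Duhamel's formula,
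\begin{equation}\label{block}
\|\Dj u(t)\|_{L^r}\le Ce^{-\nu4^{\alpha j}t}\|\Dj u(0)\|_{L^r}+C\int_0^te^{-\nu4^{\alpha j}\tau}\|\Dj f(t-\tau)\|_{L^r}\dd\tau.
\end{equation}
Young's inequality in time yields
\[
\|\Dj u\|_{L^\infty_T(L^p)}+4^{\alpha j/q}\|\Dj u\|_{L^q_T(L^p)}\le C\|\Dj u(0)\|_{L^p}+C4^{-\alpha j(1-1/q)}\|\Dj f\|_{L^q_T(L^p)}.
\]
In both cases $\sigma'=\sigma+2\alpha(1-\frac1q)$. Multiplying by $2^{j\sigma'}$ and taking the $\ell^q$ norm gives \eqref{h2}.

For \eqref{h1}, let $k_j(t)=2^{\alpha j}e^{-\nu4^{\alpha j}t}$. Since $\int_0^\infty k_jk_l\dd t\le C2^{-\alpha|j-l|}$, we have the two mutually dual inequalities
\[
\Big\|\sum_jc_jk_j\Big\|_{L^2(\RR_+)}\le C\|(c_j)\|_{\ell^2},\qquad\Big\|\Big(\int_0^\infty k_jh\dd t\Big)_j\Big\|_{\ell^2}\le C\|h\|_{L^2(\RR_+)}.
\]
The second one, with $h(\tau)=1_{\{\tau<t\}}\|f(t-\tau)\|_{L^r}$, and \eqref{block} give the bound for $\|u(t)\|_{\dot B^\alpha_{r,2}}$. The first one gives $\|Ae^{-tA}u(0)\|_{L^2(\RR_+;L^r)}\le C\|u(0)\|_{\dot B^\alpha_{r,2}}$.

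The rest of $Au$ is $A\int_0^te^{-(t-\tau)A}f(\tau)\dd\tau$. It is obtained from $1_{[0,T]}f$ by the space-time Fourier multiplier $(1+iz)^{-1}$, where $z=\zeta_1|\xi|^{-2\alpha}$, $\zeta_1$ is the time frequency and $\xi=(\zeta_2,\zeta_3)$. The functions $(z\partial_z)^l(1+iz)^{-1}$ are bounded on $\RR$, and so are the functions $z^{-1}\zeta^k\partial^kz$ on their domain. Hence Lemma \ref{liz} applies, and this term is bounded in $L^2_T(L^r)$ by $C\|f\|_{L^2_T(L^r)}$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

We work on a Friedrichs approximation, so that all norms are finite and continuous in time. Let $V_n$ be the space of divergence-free $L^2$ fields with Fourier transform supported in $[-n,n]^2$, and let $P_n=1_{[-n,n]^2}(D)\mathbb P$ be the orthogonal projector onto $V_n$. The cutoff to a square is built from modulated Hilbert transforms in the two variables. Thus $P_n$ is bounded on $L^p$ uniformly in $n$, and hence also on each $\dot B^\sigma_{p,q}$.

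Let $\rho_0^n$ be the convolution of $\rho_0$ with a standard nonnegative mollifier of width $1/n$. By translation invariance and Minkowski's inequality, the $L^\infty$ norm and the multiplier norms of $\rho_0^n-1$ do not exceed those of $\rho_0-1$. We consider
\begin{equation}\label{app}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad P_n(\rho\dot u)+Au=0,\qquad(\rho,u)|_{t=0}=(\rho_0^n,P_nu_0),
\end{equation}
where $\dot u=\partial_tu+u\cdot\nabla u$. In this section $(\rho,u)$ is a solution with $u\in C^1(\RR_+;V_n)$; it is constructed in Section \ref{sec:ex}. No constant depends on $n$ or $T$.

Put $a=\rho-1$ and $\varepsilon=\|\rho_0-1\|_{L^\infty}\le\frac12$. Then $|a|\le\varepsilon$ and
\begin{equation}\label{app2}
\partial_tu+Au=-P_n(u\cdot\nabla u+a\dot u).
\end{equation}
Testing \eqref{app} with $u$ gives $\frac12\frac{\mathrm d}{\mathrm dt}\int\rho|u|^2\dd x+\|\Lambda^\alpha u\|_{L^2}^2=0$, so
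\begin{equation}\label{energy}
\|u\|_{L^\infty_T(L^2)}+\|\Lambda^\alpha u\|_{L^2_T(L^2)}\le CN.
\end{equation}
The quantity to be bounded is
\[
E=E(T)=\|u\|_{L^\infty_T(L^2\cap\dot B^\alpha_{p,2})}+\|\Lambda^\alpha u\|_{L^2_T(L^2)}+\|(\partial_tu,Au,u\cdot\nabla u)\|_{L^2_T(Z)}.
\]
By \eqref{e1}, \eqref{e2} and $\|\nabla u\|_{L^2}\le\|\Lambda^\alpha u\|_{L^2}+\|Au\|_{L^2}$,
\begin{equation}\label{byE}
\sup_{[0,T]}\big(\|u\|_{L^\infty}+[u]_\beta\big)+\|u\|_{L^2_T(L^\infty)}+\|(\nabla u,\dot u)\|_{L^2_T(Z)}\le CE.
\end{equation}

\subsection{The enstrophy of the low frequencies}

\begin{lemma}\label{enstrophy}
For every $\lambda\ge1$,
\begin{equation}\label{Y}
Y:=\|u_\lambda\|_{L^\infty_T(H^1)}+\|\nabla u_\lambda\|_{L^2_T(L^2)}\le C\big(N+\lambda^{-\gamma}E^2+\varepsilon\lambda^{1-\alpha}E\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\nabla^\perp=(-\partial_2,\partial_1)$ and $\omega=\nabla^\perp\cdot u$. Apply $\chi(D/\lambda)$ to \eqref{app2} and test with $-\Delta u_\lambda=-\nabla^\perp\omega_\lambda$. This field lies in $V_n$, so $P_n$ drops out. Using $\nabla^\perp\cdot(u\cdot\nabla u)=\Div(u\omega)$ and $\int u\omega_\lambda\cdot\nabla\omega_\lambda\dd x=0$, we find
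\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\omega_\lambda\|_{L^2}^2+\|\Lambda^\alpha\omega_\lambda\|_{L^2}^2
=\int\big((u\omega)_\lambda-u\omega_\lambda\big)\cdot\nabla\omega_\lambda\dd x+\int(a\dot u)_\lambda\cdot\nabla^\perp\omega_\lambda\dd x.
\]
We have $\|\nabla\omega_\lambda\|_{L^2}\le C\lambda^{1-\alpha}\|\Lambda^\alpha\omega_\lambda\|_{L^2}$ and $1-\alpha-\beta=-\gamma$. Hence \eqref{e5} and Young's inequality give
\[
\frac{\mathrm d}{\mathrm dt}\|\omega_\lambda\|_{L^2}^2+\|\Lambda^\alpha\omega_\lambda\|_{L^2}^2\le C\big(\lambda^{-\gamma}[u]_\beta\|\omega\|_{L^2}+\varepsilon\lambda^{1-\alpha}\|\dot u\|_{L^2}\big)^2.
\]
Integrate in time and use \eqref{byE} and $\|\omega_\lambda(0)\|_{L^2}\le N$. This bounds $\|\omega_\lambda\|_{L^\infty_T(L^2)}+\|\Lambda^\alpha\omega_\lambda\|_{L^2_T(L^2)}$ by the right-hand side of \eqref{Y}. We conclude by \eqref{energy}, since $\|\nabla u_\lambda\|_{L^2}=\|\omega_\lambda\|_{L^2}\le\|\Lambda^\alpha u\|_{L^2}+\|\Lambda^\alpha\omega_\lambda\|_{L^2}$.
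\end{proof}

\subsection{The global bound for $u$}

\begin{proposition}\label{global}
If \eqref{small} holds with $c$ small enough, then $E(T)\le CN^m$ for all $T$.
\end{proposition}

\begin{proof}
Apply \eqref{h1} to \eqref{app2} with $r=2$ and $r=p$, and add \eqref{energy}. The term $a\dot u$ contributes at most $C\varepsilon E$, which is absorbed when $c$ is small. Thus
\begin{equation}\label{E1}
E\le C\big(N+\|u\cdot\nabla u\|_{L^2_T(Z)}\big).
\end{equation}
Write
\[
u\cdot\nabla u=u_\lambda\cdot\nabla u_\lambda+(u-u_\lambda)\cdot\nabla u+u_\lambda\cdot\nabla(u-u_\lambda).
\]
Since $\gamma\le\min\{\beta,2\alpha-1\}$, the last two terms are bounded in $L^2_T(Z)$ by $C\lambda^{-\gamma}E^2$, thanks to \eqref{e4} and \eqref{byE}. For the first term, let $r\in\{2,p\}$ and note that $\frac\theta r+\frac1{2\alpha r}=\frac1r$. The embedding $H^1\subset L^{r/\theta}$ and \eqref{e3} give
\[
\|u_\lambda\cdot\nabla u_\lambda\|_{L^2_T(L^r)}\le\|u_\lambda\|_{L^\infty_T(L^{r/\theta})}\|\nabla u_\lambda\|_{L^2_T(L^{2\alpha r})}\le CY^{1+\theta}E^{1-\theta}.
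\]
Inserting these bounds into \eqref{E1} and using Young's inequality, we get
\begin{equation}\label{E2}
E\le C\big(N+Y^m+\lambda^{-\gamma}E^2\big).
\end{equation}

Let $M\ge1$ and $\lambda=M^{2/\gamma}$. Suppose that $E(T)\le M$ and $\varepsilon\le M^{-\kappa/m}$. Then $\lambda^{-\gamma}E^2\le1$, and $\varepsilon\lambda^{1-\alpha}E\le1$ by the definition of $\kappa$. So \eqref{Y} gives $Y\le CN$, and \eqref{E2} gives $E(T)\le C_1N^m$, with $C_1$ independent of $M$. Enlarge $C_1$ so that $C_1\ge1$ and $E(0)\le C_1N$. Now take $M=2C_1N^m$ and $c\le(2C_1)^{-\kappa/m}$, so that \eqref{small} implies $\varepsilon\le M^{-\kappa/m}$. We have shown that $E(T)\le M$ implies $E(T)\le M/2$. Since $E$ is continuous, $E(T)\le M/2$ for all $T$.
\end{proof}

\subsection{Higher regularity}

\begin{proposition}\label{higher}
Under the hypotheses of Theorem \ref{main}\,{\rm(ii)}, with $c_*$ small enough, the solution of \eqref{app} satisfies \eqref{est2}.
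\end{proposition}

\begin{proof}
Let $K(t)=\|a(t)\|_{\MM(\dot B^s_{p,2})}+\|a(t)\|_{\MM(\dot B^{-\gamma}_{p,1})}$ and $U(t)=\int_0^t\|\nabla u\|_{L^\infty}\dd\tau$. Lemma \ref{transport} and \eqref{small2} give
\begin{equation}\label{K}
K(t)\le Cc_*\exp\big(2U(t)-N^{2m}/c_*\big).
\end{equation}
Apply \eqref{h2} to \eqref{app2}. There is $\delta=\delta(\alpha,p,s)\in(0,1)$ such that, if $K\le\delta$ on $[0,T]$, the term $a\partial_tu$ can be absorbed. In that case, for both triples $(q,\sigma,\sigma')$ of Proposition \ref{heat},
\begin{equation}\label{h3}
\|u\|_{L^\infty_T(\dot B^{\sigma'}_{p,q})}+\|u\|_{L^q_T(\dot B^{\sigma+2\alpha}_{p,q})}\le C\big(\|u_0\|_{\dot B^{\sigma'}_{p,q}}+\|u\cdot\nabla u\|_{L^q_T(\dot B^\sigma_{p,q})}\big).
\end{equation}

Take $q=1$ first. Since $2\alpha-\gamma=1+\frac2p$, the left-hand side controls $U(T)$. By \eqref{e1}, \eqref{byE} and Proposition \ref{global},
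\[
U(T)\le C\big(\|u_0\|_Z+\|u\|_{L^2_T(L^\infty)}\|\nabla u\|_{L^2_T(Z)}\big)\le C_2N^{2m}.
\]
Choose $c_*$ with $1/c_*\ge4C_2$ and $Cc_*\le\delta$, where $C$ is the constant in \eqref{K}. Then $U(T)\le2C_2N^{2m}$ implies $K\le\delta$ on $[0,T]$, and hence $U(T)\le C_2N^{2m}$. By continuity, $U\le C_2N^{2m}$ and $K\le\delta$ on $\RR_+$.

Now take $q=2$, and let $F$ be the left-hand side of \eqref{h3}. Put $\vartheta=\frac{2\alpha-1}{2\alpha-1+s}$. Using $u\cdot\nabla u=\Div(u\otimes u)$, \eqref{prod}, and \eqref{interp} with $(\sigma_0,\sigma_1)=(1,2\alpha+s)$, we obtain
\[
\|u\cdot\nabla u\|_{L^2_T(\dot B^s_{p,2})}\le C\|u\|_{L^\infty_T(L^\infty)}\|\nabla u\|_{L^2_T(L^p)}^\vartheta F^{1-\vartheta}\le CN^{m(1+\vartheta)}F^{1-\vartheta}.
\]
Since $1+\frac1\vartheta=\frac{4\alpha-2+s}{2\alpha-1}<m$, Young's inequality gives $F\le C(\|u_0\|_{\dot B^{\alpha+s}_{p,2}}+N^{m^2})$. Finally, \eqref{interp} gives $\|u\|_{L^2_T(\dot B^{2\alpha}_{p,1})}\le C(\|\nabla u\|_{L^2_T(L^p)}+F)$. As $2m<m^2$, this proves \eqref{est2}.
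\end{proof}

\section{Proof of Theorem \ref{main}: the existence part}\label{sec:ex}

\subsection{Solving the approximate system}
Fix $n$. On $V_n$, the $L^2$ norm controls the $W^{k,\infty}$ and $H^k$ norms for every $k$. For $v\in C([0,T];V_n)$, let $\rho[v]$ be the transport of $\rho_0^n$ by the flow of $v$. Then $|\rho[v]-1|\le\frac12$. If $v$ and $v'$ are bounded by $R$ in $C([0,T];V_n)$, Gronwall's inequality for the backward flows gives
\[
\|\rho[v]-\rho[v']\|_{L^\infty_T(L^\infty)}\le C_n\|\nabla\rho_0^n\|_{L^\infty}Te^{C_nRT}\|v-v'\|_{L^\infty_T(L^2)}.
\]
At each time, the operator $Q[v]z=P_n(\rho[v]z)$ on $V_n$ is within distance $\frac12$ of the identity. So it is invertible, and the inverse depends on $\rho[v]\in L^\infty$ in a Lipschitz manner. Solving \eqref{app} amounts to finding a fixed point of
\[
v\longmapsto P_nu_0-\int_0^tQ[v]^{-1}\big(Av+P_n(\rho[v]\,v\cdot\nabla v)\big)\dd\tau.
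\]
This map is a contraction on a closed ball of $C([0,T];V_n)$ if $T$ is small in terms of $n$, $\|P_nu_0\|_{L^2}$ and $\|\nabla\rho_0^n\|_{L^\infty}$. The fixed point is $C^1$ in time. As long as it exists, \eqref{energy} bounds $\|u(t)\|_{L^2}$, and therefore $\|\nabla\rho(t)\|_{L^\infty}$ grows at most exponentially. Hence the construction can be iterated, and \eqref{app} has a global solution $(\rho_n,u_n)$.

\subsection{Passing to the limit}
Assume \eqref{small}. By Proposition \ref{global} and \eqref{byE}, the fields $u_n$ are bounded in $L^\infty$ and in $H^1((0,T)\times\RR^2)$ for every $T$. Along a subsequence, $u_n\to u$ weakly in the latter spaces and strongly in $L^2_{\rm loc}$, and $\rho_n\to\rho$ weakly-$*$ in $L^\infty$. It follows that $\Div u=0$, that $u(0)=u_0$, and that $\rho$ solves the density equation with datum $\rho_0$. By weak lower semicontinuity, $u$ inherits the bound of Proposition \ref{global}. Under the hypotheses of (ii), it also inherits \eqref{est2}.

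Next, in the sense of distributions,
\[
\rho_n\dot u_n=\partial_t(\rho_nu_n)+\Div(\rho_nu_n\otimes u_n)\longrightarrow\partial_t(\rho u)+\Div(\rho u\otimes u)=\rho\dot u.
\]
The last equality holds because the density equation can be tested against compactly supported $H^1$ functions. The sequence $\rho_n\dot u_n$ is bounded in $L^2(\RR_+;L^2)$, so it converges weakly there. Since $P_n\to\mathbb P$ strongly on $L^2$, we obtain $\mathbb P(\rho\dot u)+Au=0$. Thus $-\rho\dot u-Au$ is a gradient $\nabla\pi$, and its norm in $L^2(\RR_+;Z)$ is at most $CN^m$. This gives a global strong solution satisfying \eqref{est1}.

Finally, $u\in L^1_T(W^{1,\infty})$ for every $T$ by \eqref{e2}. Hence $\rho(t)=\rho_0\circ X(t)^{-1}$, and all Lebesgue norms of $\rho-1$ are conserved. This proves every assertion of Theorem \ref{main} except uniqueness.

\section{Proof of Theorem \ref{main}: the uniqueness part}\label{sec:un}

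\begin{proposition}\label{uniq}
Suppose that $0<\underline\rho\le\rho_0\le\bar\rho$ for some constants $\underline\rho,\bar\rho$. Then any two strong solutions $(\rho_i,u_i,\nabla\pi_i)$, $i=1,2$, on $[0,T_0]$ with data $(\rho_0,u_0)$ coincide.
\end{proposition}

\begin{proof}
By \eqref{e1} and \eqref{e2},
\[
u_i\in L^\infty_{T_0}(L^2\cap L^\infty),\qquad\nabla u_i\in L^2_{T_0}(L^p\cap L^\infty),\qquad\dot u_i:=\partial_tu_i+u_i\cdot\nabla u_i\in L^2_{T_0}(L^p).
\]
In this proof $C$ may depend on these norms, on $T_0$ and on $\bar\rho$. Let $0<T\le\min\{1,T_0\}$, write $\|\cdot\|$ for the norm of $L^2_T(L^2)$, and set $w=u_1-u_2$.

\emph{Step 1: the distance between the flows.} Let $X_i$ be the flow of $u_i$, and put $v_i=u_i\circ X_i$. Then $\rho_i\circ X_i=\rho_0$. The map $(t,y)\mapsto(t,X_i(t,y))$ is bi-Lipschitz, so the chain rule gives $\partial_tv_i=\dot u_i\circ X_i\in L^2_T(L^p)$. The difference $\delta X=X_1-X_2$ satisfies
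\begin{equation}\label{dv}
\partial_t\delta X=v_1-v_2=w\circ X_1+e,\qquad e:=u_2\circ X_1-u_2\circ X_2,\qquad|e|\le\|\nabla u_2\|_{L^\infty}|\delta X|.
\end{equation}
As the flows preserve measure, $\delta X\in L^\infty_T(L^2)$, and Gronwall's inequality yields
\begin{equation}\label{dX}
\|\delta X\|_{L^\infty_T(L^2)}+\|e\|\le C\sqrt T\,\|w\|.
\end{equation}

\emph{Step 2: the test function.} Let $g\in C_c^\infty((0,T)\times\RR^2)$ be divergence free, and define
\[
\phi(t)=\frac1{\bar\rho}\int_t^Te^{-(\tau-t)A/\bar\rho}g(\tau)\dd\tau,\qquad\text{so that}\qquad-\bar\rho\,\partial_t\phi+A\phi=g,\quad\phi(T)=0.
\]
The field $\phi$ is divergence free. Since $e^{-tA}$ is convolution with a probability measure, $\phi$ and all its derivatives lie in $L^\infty_T(L^1\cap L^\infty)$. Squaring the equation and integrating, we get
\[
\bar\rho^2\|\partial_t\phi\|^2+\|A\phi\|^2+\bar\rho\|\Lambda^\alpha\phi(0)\|_{L^2}^2=\|g\|^2.
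\]
Also $\|\phi\|\le T\|\partial_t\phi\|$ and $\|\nabla\phi\|\le\|\phi\|^\theta\|A\phi\|^{1-\theta}$. Define $q$ by $\frac1q=\frac12-\frac1p$. Then $H^{2\alpha-1}\subset L^q$, because $2\alpha-1>\frac2p$. Altogether,
\begin{equation}\label{phi}
\bar\rho\|\partial_t\phi\|\le\|g\|,\qquad\|\nabla\phi\|\le CT^\theta\|g\|,\qquad\|\nabla\phi\|_{L^2_T(L^q)}\le C\|g\|.
\end{equation}

\emph{Step 3: the duality identity.} Test each momentum equation against $\phi$. The pressure term vanishes, since $\nabla\pi_i\in L^p$ and $\phi\in L^{p'}$ is divergence free. Changing variables in the inertial term only, we have for almost every $t$
\[
\int\rho_0\,\partial_tv_i\cdot(\phi\circ X_i)\dd y+\int u_i\cdot A\phi\dd x=0,\qquad i=1,2.
\]
Subtract and integrate in time. With all double integrals taken over $(0,T)\times\RR^2$, this gives
\[
\iint\rho_0\,\partial_t(v_1-v_2)\cdot(\phi\circ X_1)+\iint w\cdot A\phi=\iint\rho_0\,\partial_tv_2\cdot(\phi\circ X_2-\phi\circ X_1).
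\]
Integrate the first term by parts in time. There are no boundary terms, because $v_1(0)=v_2(0)$ and $\phi(T)=0$. Put $\dot\phi=\partial_t\phi+u_1\cdot\nabla\phi$, so that $\partial_t(\phi\circ X_1)=\dot\phi\circ X_1$. By \eqref{dv}, the first term equals
\[
-\iint\rho_1w\cdot\dot\phi-\iint\rho_0\,e\cdot(\dot\phi\circ X_1).
\]
Substituting $A\phi=g+\bar\rho\,\partial_t\phi$, we arrive at
\begin{align*}
\iint w\cdot g={}&\iint(\rho_1-\bar\rho)\,w\cdot\partial_t\phi+\iint\rho_1w\cdot(u_1\cdot\nabla\phi)\\
&+\iint\rho_0\,e\cdot(\dot\phi\circ X_1)+\iint\rho_0\,\partial_tv_2\cdot(\phi\circ X_2-\phi\circ X_1)=:I_1+I_2+I_3+I_4.
\end{align*}

\emph{Step 4: conclusion.} By \eqref{dX} and \eqref{phi},
\[
|I_1|\le(1-\underline\rho/\bar\rho)\|w\|\|g\|,\qquad|I_2|\le CT^\theta\|w\|\|g\|,\qquad|I_3|\le C\sqrt T\,\|w\|\|g\|.
\]
For $I_4$, inequality \eqref{maximal} gives
\[
|\phi\circ X_2-\phi\circ X_1|\le C|\delta X|\sum_{i=1}^2(\mathsf M|\nabla\phi|)\circ X_i.
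\]
Since $\frac1p+\frac12+\frac1q=1$ and the flows preserve measure,
\[
|I_4|\le C\|\dot u_2\|_{L^2_T(L^p)}\|\delta X\|_{L^\infty_T(L^2)}\|\nabla\phi\|_{L^2_T(L^q)}\le C\sqrt T\,\|w\|\|g\|.
\]
The field $w\in L^2_T(L^2)$ is divergence free, so it is a limit in that space of admissible fields $g$. Recalling that $\theta<\frac12$, we obtain
\[
\|w\|^2\le\big(1-\underline\rho/\bar\rho+CT^\theta\big)\|w\|^2.
\]
Hence $w=0$ on $[0,T]$ as soon as $CT^\theta<\underline\rho/\bar\rho$. Then $X_1=X_2$, $\rho_1=\rho_2$ and $\nabla\pi_1=\nabla\pi_2$ on $[0,T]$. Since $u_i\in C([0,T_0];L^p)$, the argument can be restarted at time $T$ with the same constants. Finitely many steps cover $[0,T_0]$.
\end{proof}

Under \eqref{small} we have $\frac12\le\rho_0\le\frac32$. Proposition \ref{uniq} therefore applies on every bounded time interval, and Theorem \ref{main} is proved.

\end{document}
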